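\documentclass[11pt]{amsart}
\usepackage{amssymb}
\def\R{\mathbb R}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[On the Benjamin-Ono flow map]
{A short proof of non-uniform dependence for the Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We follow the scalar product of a solution of the Benjamin-Ono equation
with one fixed wave packet. This gives a short proof of the theorem of
Koch and Tzvetkov that, for every $s>0$, the flow map fails to be uniformly
continuous on bounded subsets of $H^s(\R)$.
\end{abstract}
\maketitle

\section{Introduction}
This note is concerned with real valued solutions of the Benjamin-Ono equation
\begin{equation}\label{BO}
u_t+Hu_{xx}+uu_x=0,\qquad x\in\R,
\end{equation}
which describes long internal waves. The Hilbert transform $H$ is the Fourier
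multiplier with symbol $-i\operatorname{sgn}\xi$. Global well-posedness in
$H^s(\R)$ was obtained for $s\geq1$ in \cite{Tao}, for $s\geq 0$ in \cite{IK}
and for $s>-1/2$ in \cite{KLV}. The dependence on the data is, however, rough.
Molinet, Saut and Tzvetkov \cite{MST} proved that it is not $C^2$, and Koch and
Tzvetkov \cite{KT} proved that for $s>0$ it is not even uniformly continuous on
bounded sets. Our aim is to give a simpler proof of the latter result, which
reads as follows.

\begin{theorem}[Koch-Tzvetkov]\label{th1}
For every $s>0$ one can find constants $c,C>0$ and sequences $(u_n)$,
$(\widetilde u_n)$ of smooth solutions of \eqref{BO} such that
\begin{gather}
\sup_n\sup_{0\le t\le1}
\big(\|u_n(t)\|_{H^s}+\|\widetilde u_n(t)\|_{H^s}\big)\le C,\label{T1}\\
\lim_{n\to\infty}\|u_n(0)-\widetilde u_n(0)\|_{H^s}=0,\label{T2}\\
\liminf_{n\to\infty}\|u_n(t)-\widetilde u_n(t)\|_{H^s}\geq c\sin t
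\quad\text{for all }t\in[0,1].\label{T3}
\end{gather}
\end{theorem}

We keep the mechanism discovered in \cite{KT}: a long wave $g$ of height
$\pm\lambda^{-1}$ transports a packet of frequency $\lambda$, and so changes its
phase by $\mp t$. In \cite{KT} this is justified by constructing an approximate
solution and showing that its $L^2$ distance to the true one is
$o(\lambda^{-s})$. To reach this accuracy for all $s$, the long wave is evolved
by the nonlinear flow and estimated separately. The residual is then split into
five terms, one of which requires a commutator estimate for $H$. The same proof
is presented in \cite{Tz}, and the scheme has been adapted to the Camassa-Holm
equation in \cite{HK} and to equations of Whitham type in \cite{A}.

We observe that a lower bound for a norm needs only one linear functional.
We therefore follow the single number $a(t)=\lambda^s\langle u(t),\psi\rangle$,
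where $\psi$ is the initial packet, and show that
$$
a'(t)=-i(\lambda^2\pm1)\,a(t)+o(1).
$$
The only nonlinear error is $\lambda^s\langle (u-g)^2,\psi'\rangle$. Two low
frequencies cannot add up to $\lambda$, so one of the factors $u-g$ has high
frequency, and the $H^s$ bound on that factor absorbs $\lambda^s$. For the other
factor, an $L^2$ bound by any negative power of $\lambda$ is enough, however
large $s$ is. Thus $g$ can stay frozen in time. The approximate solution, the
auxiliary low frequency solution and the commutator estimate for $H$ are no
longer needed.

The general shape of the data, and the idea of interpolating with the $H^2$
conservation law, are taken from \cite{KT}. Extracting an ordinary differential
equation by testing against a wave packet is a method of Ifrim and Tataru
\cite{IT1,IT2}, who developed it for long time asymptotics. Profiles with
compactly supported Fourier transform, and the comparison of a solution with its
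own data, were used by Li, Yu and Zhu \cite{LYZ} to prove non-uniform dependence
for the Camassa-Holm equation.

Section 2 recalls the classical facts on smooth solutions that we use. They are
our only external input, and the proof in \cite{KT} relies on them as well. We
choose the data in Section 3 and bound the solutions in Section 4. In Section 5
we compute $a(t)$ and deduce Theorem \ref{th1}.

\medskip

{\bf Notation.} We write $\langle f,h\rangle=\int_\R f\bar h\,dx$ and
$\|f\|=\|f\|_{L^2(\R)}$. The spectrum of a function is the support of its
Fourier transform. The number $s>0$ is fixed. Constants implied by $\lesssim$
and $\mathcal O$ are independent of $n$ and of $t\in[0,1]$.

\section{Preliminaries}
For every real valued $u_0\in H^\infty(\R)$, equation \eqref{BO} has a unique
solution $u\in C^1(\R;H^\infty(\R))$ with $u(0)=u_0$ (see \cite{Io,ABFS}). For
$t\geq0$ it satisfies
\begin{align}
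\|u(t)\|&=\|u_0\|,\label{L2}\\
\|u(t)\|_{H^2}&\lesssim\|u_0\|_{H^2}+\|u_0\|^5,\label{H2}\\
\|u(t)\|_{H^\sigma}&\le\|u_0\|_{H^\sigma}
\exp\Big(C_\sigma\int_0^t\|u_x(\tau)\|_{L^\infty}\,d\tau\Big),
\qquad\sigma\geq2.\label{energy}
\end{align}
The bound \eqref{H2} comes from the conservation law with leading term
$\|u_{xx}\|^2$ (see \cite[Lemma 3.3.2]{ABFS}). The bound \eqref{energy} is the
usual energy inequality, a consequence of the Kato-Ponce estimate \cite{KP}
(see e.g. \cite[Sections 1 and 2]{Tz}).

The operator $H\partial_x^2$ has symbol $i\xi|\xi|$ and is skew-adjoint. Hence,
for every Schwartz function $f=f(x)$,
\begin{equation}\label{weak}
\frac{d}{dt}\langle u,f\rangle
=\langle u,Hf''\rangle+\frac12\langle u^2,f'\rangle .
\end{equation}
We shall apply \eqref{weak} once to the long wave and once to the packet.

\section{Construction of the initial data}
Fix a real valued Schwartz function $\phi$ with spectrum in $[-1,1]$ and with
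$\phi(0)=1$. For $n\geq4$ let
$$
\lambda:=2^n,\qquad R:=\lambda^2/n^2,
$$
so that $R\geq\lambda\geq16$. For $\omega=\pm1$ define the long wave and the
packet by
$$
g(x):=\frac{\omega}{\lambda}\,\phi\Big(\frac{x}{nR}\Big),\qquad
\psi(x):=\frac1{\sqrt R}\,\phi\Big(\frac xR\Big)e^{i\lambda x}.
$$
The spectrum of $g$ lies in $[-1,1]$ and that of $\psi$ in
$[\lambda-R^{-1},\lambda+R^{-1}]$. By scaling, $\|g\|=n^{-1/2}\|\phi\|$ and
$\|\psi\|=\|\phi\|$. Thus, for each fixed $\sigma\geq0$,
\begin{equation}\label{size}
\|g\|_{H^\sigma}\lesssim n^{-1/2},\qquad
\|\psi\|_{H^\sigma}\lesssim\lambda^\sigma .
\end{equation}
Differentiating the definitions, we also get
\begin{equation}\label{deriv}
\|g'\|_{L^\infty}+\|g''\|\lesssim\lambda^{-2},\qquad
\|\psi'\|_{L^\infty}\lesssim\lambda R^{-1/2}=n .
\end{equation}
The packet is almost an eigenfunction of $H\partial_x^2+g\partial_x$.

\begin{lemma}\label{eigen}
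The function $r:=H\psi''+g\psi'-i(\lambda^2+\omega)\psi$ has spectrum in
$[\lambda-2,\lambda+2]$ and satisfies $\|r\|\lesssim 1/n$.
\end{lemma}

{\bf Proof of Lemma \ref{eigen}.}
The first claim follows from the location of the spectra of $g$ and $\psi$. For
the second, write
$$
r=(H\psi''-i\lambda^2\psi)+g\,(\psi'-i\lambda\psi)+i(\lambda g-\omega)\psi .
$$
On the spectrum of $\psi$ we have $|\xi-\lambda|\le1/R$ and
$\big|\xi|\xi|-\lambda^2\big|\le3\lambda/R$. By Plancherel's theorem the first
two terms therefore have norm $\lesssim\lambda/R=n^22^{-n}\lesssim1/n$. After
the substitution $x=Ry$, the norm of the third is
$$
\big\|(\phi(y/n)-1)\phi(y)\big\|_{L^2_y}
\le n^{-1}\|\phi'\|_{L^\infty}\|y\phi(y)\|_{L^2_y},
$$
because $\phi(0)=1$. \qed

\section{Bounds for the solutions}
From now on $u=u_{\omega,n}$ is the solution of \eqref{BO} with the real valued
Schwartz data
\begin{equation}\label{data}
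u(0)=g+\lambda^{-s}(\psi+\bar\psi),
\end{equation}
and $w(t):=u(t)-g$.

\begin{lemma}\label{bounds}
For $0\le t\le1$ we have
$$
\|w(t)\|\lesssim\lambda^{-s}+\lambda^{-2},\qquad \|u(t)\|_{H^s}\lesssim1 .
$$
\end{lemma}

{\bf Proof of Lemma \ref{bounds}.}
By \eqref{L2}, only the middle term of
$\|w\|^2=\|u\|^2-2\langle u,g\rangle+\|g\|^2$ depends on $t$. We use
\eqref{weak} with $f=g$, together with
$\langle g,Hg''\rangle=\langle g^2,g'\rangle=0$, and find
$$
\frac{d}{dt}\|w\|^2=-2\langle u,Hg''\rangle-\langle u^2,g'\rangle
=-\big\langle w,\,2Hg''+(u+g)g'\big\rangle .
$$
Since $\|u+g\|\lesssim1$ by \eqref{L2} and \eqref{size}, the right side is
$\mathcal O(\lambda^{-2}\|w\|)$ by \eqref{deriv}. Hence
$M:=\sup_{0\le t\le1}\|w(t)\|$ obeys $M^2\lesssim\lambda^{-2s}+\lambda^{-2}M$,
which gives the first bound.

Next, \eqref{H2} and \eqref{size} yield
$$
\|u(t)\|_{H^2}+\|w(t)\|_{H^2}\lesssim1+\lambda^{2-s}.
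$$
If $s\geq2$, then $\|u_x\|_{L^\infty}\lesssim1$ by the Sobolev embedding, and
\eqref{energy} gives $\|u(t)\|_{H^s}\lesssim\|u(0)\|_{H^s}\lesssim1$. If $s<2$,
then
$$
\|w\|_{H^s}\le\|w\|^{1-s/2}\|w\|_{H^2}^{s/2}
\lesssim\lambda^{-s(1-s/2)}\lambda^{(2-s)s/2}=1,
$$
and it remains to add $\|g\|_{H^s}\lesssim1$. \qed

\section{Failure of uniform continuity}
We now determine the phase of
$$
a(t)=a_{\omega,n}(t):=\lambda^s\langle u_{\omega,n}(t),\psi\rangle .
$$

\begin{lemma}\label{phase}
For $0\le t\le1$ we have
$a(t)=\|\phi\|^2e^{-i(\lambda^2+\omega)t}+\mathcal O(1/n)$.
\end{lemma}

{\bf Proof of Lemma \ref{phase}.}
We use \eqref{weak} with $f=\psi$ and insert $u^2=2gu-g^2+w^2$. The spectra of
$g^2$ and $\psi'$ are disjoint, so
$$
\frac{d}{dt}\langle u,\psi\rangle
=\langle u,H\psi''+g\psi'\rangle+\frac12\langle w^2,\psi'\rangle .
$$
With $r$ as in Lemma \ref{eigen}, this reads
\begin{equation}\label{ode}
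a'+i(\lambda^2+\omega)a
=\lambda^s\langle u,r\rangle+\frac{\lambda^s}2\langle w^2,\psi'\rangle .
\end{equation}
Let $P$ be the orthogonal projection onto the frequencies $|\xi|\geq\lambda/4$.
Then
\begin{equation}\label{P}
\lambda^s\|Pf\|\le4^s\|f\|_{H^s},\qquad f\in H^s(\R).
\end{equation}
As $Pg=0$, Lemma \ref{bounds} gives
$\lambda^s\|Pw\|=\lambda^s\|Pu\|\lesssim1$. By Lemma \ref{eigen} we have $Pr=r$
and
$$
\lambda^s|\langle u,r\rangle|\le\lambda^s\|Pu\|\,\|r\|\lesssim1/n .
$$
For the last term of \eqref{ode} we write
$$
w^2=(w-Pw)^2+(Pw)(2w-Pw).
$$
The first summand has spectrum in $[-\lambda/2,\lambda/2]$ and is orthogonal to
$\psi'$. By \eqref{deriv} and Lemma \ref{bounds}, it follows that
\begin{equation}\label{quad}
\lambda^s|\langle w^2,\psi'\rangle|
\le2\lambda^s\|Pw\|\,\|w\|\,\|\psi'\|_{L^\infty}
\lesssim n\,(2^{-sn}+2^{-2n})\lesssim1/n,
\end{equation}
where the last step uses $s>0$. Thus the derivative of
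$e^{i(\lambda^2+\omega)t}a(t)$ is $\mathcal O(1/n)$ on $[0,1]$. Finally, $g$ and
$\bar\psi$ are orthogonal to $\psi$, so $a(0)=\|\psi\|^2=\|\phi\|^2$. \qed

\medskip

{\bf Proof of Theorem \ref{th1}.}
For $n\geq4$ take $u_n:=u_{1,n}$ and $\widetilde u_n:=u_{-1,n}$. Lemma
\ref{bounds} gives \eqref{T1}. The packet $\psi$ does not depend on $\omega$, so
\eqref{data} and \eqref{size} give
$$
\|u_n(0)-\widetilde u_n(0)\|_{H^s}=2\|g\|_{H^s}\lesssim n^{-1/2},
$$
which proves \eqref{T2}. Since $P\psi=\psi$, the Cauchy-Schwarz inequality,
\eqref{P} and Lemma \ref{phase} show that for $0\le t\le1$
$$
4^s\|\phi\|\,\|u_n(t)-\widetilde u_n(t)\|_{H^s}
\geq|a_{1,n}(t)-a_{-1,n}(t)|
=2\|\phi\|^2\sin t+\mathcal O(1/n).
$$
Hence \eqref{T3} holds with $c=2^{1-2s}\|\phi\|$. \qed

\begin{remark}
The width $R$ is subject to three constraints. The packet travels with speed
$2\lambda$, so it stays essentially in place if $R\gg\lambda$. The long wave is
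wider than the packet and has to be small in $L^2$, which forces
$R\ll\lambda^2$. In \eqref{quad} we need
$\lambda R^{-1/2}\ll\lambda^{\min(s,2)}$. Taking $R$ only logarithmically
smaller than $\lambda^2$ meets all three for every $s>0$ at once.
\end{remark}

\end{document}
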